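\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2_L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\br}{\bar\rho}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\begin{frontmatter}
\title{The Sharp Rayleigh--Taylor Threshold for Viscous Non-resistive\\ Magnetohydrodynamic Flows, Including the Critical Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional nonhomogeneous incompressible viscous magnetohydrodynamic (MHD) equations without resistivity in a horizontally periodic domain of infinite height. The steady state consists of a smooth Rayleigh--Taylor density profile and a constant magnetic field $\bar M$. Jiang, Jiang and Wang proved its nonlinear instability for horizontal fields, and for vertical fields weaker than a critical number $M_c$. We treat every constant field. For perturbations produced by displacing the fluid and giving it a velocity, the steady state is nonlinearly unstable if $|\bar M_3|<M_c$ and asymptotically stable if $|\bar M_3|\ge M_c$. Thus stability requires no walls, and it holds at the critical field, where the potential energy is not coercive. The restriction on the perturbations cannot be removed: without it, the steady state is unstable for every constant field.
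\end{abstract}

\begin{keyword}
Non-resistive MHD, Rayleigh--Taylor instability, critical magnetic field, global stability.
\MSC[2020] 35Q35\sep 76E25.
\end{keyword}
\end{frontmatter}

\section{Introduction}

We ask when a constant magnetic field suppresses the Rayleigh--Taylor (RT) instability of a viscous, perfectly conducting fluid that is not confined by walls. The motion obeys the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\rho_t+u\cdot\nabla\rho=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla(p+|M|^2/2)=M\cdot\nabla M+\mu\Delta u-\rho ge_3,\\
M_t+u\cdot\nabla M=M\cdot\nabla u,\qquad \dv u=\dv M=0
\end{array}\right.
\end{equation}
for the density $\rho$, velocity $u$, magnetic field $M$ and pressure $p$. The viscosity $\mu$ and the gravitational acceleration $g$ are positive constants. The domain is $\Omega=\T\times\R$, where $\T=(\R/2\pi L\mathbb Z)^2$. A subscript $h$ marks horizontal components.

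As in \cite{JJW}, we fix a density profile $\br(x_3)$ such that
\begin{equation}\label{profile}
\br'\in C_0^\infty(\R),\qquad \inf\br>0,\qquad \br'(x_3^0)>0\ \text{ for some }x_3^0 .
\end{equation}
For each $\bar M\in\R^3$, the triple $(\br,0,\bar M)$ is a steady state. Its perturbation $U=(\varrho,u,N)=(\rho-\br,u,M-\bar M)$ solves
\begin{equation}\label{pert}
\left\{\begin{array}{l}
\varrho_t+u\cdot\nabla\varrho=-\br'u_3,\\
\rho(u_t+u\cdot\nabla u)+\nabla q-\mu\Delta u-M\cdot\nabla N=-g\varrho e_3,\\
N_t+u\cdot\nabla N-M\cdot\nabla u=0,\qquad \dv u=\dv N=0,
\end{array}\right.
\end{equation}
where $q$ is the perturbation of the total pressure. All initial data $U_0=(\varrho_0,u_0,N_0)$ below belong to $H^\infty=\bigcap_kH^k(\Omega)$ and satisfy $\inf(\br+\varrho_0)>0$ and $\dv u_0=\dv N_0=0$. We write $T^{\max}$ for the lifespan of the smooth solution.

The magnetic RT problem goes back to Kruskal and Schwarzschild \cite{KS}, and Hwang \cite{Hw} obtained nonlinear instability for inviscid fluids. For \eqref{pert}, Jiang, Jiang and Wang \cite[Theorem 1.1]{JJW} proved nonlinear instability when $\bar M$ is horizontal, and when $\bar M$ is vertical with $|\bar M|<M_c$. Here
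\begin{equation}\label{Mc}
M_c^2:=\sup_{0\ne\psi\in H^1(\R)}\frac{\int g\br'\psi^2\,dx_3}{\int|\psi'|^2\,dx_3}\in(0,\infty].
\end{equation}
They left open the case of oblique fields and the effect of a strong vertical field when $M_c<\infty$; see \cite[Remarks 1.2 and 1.4]{JJW}.

Later stability theorems concern fluids between walls. Jiang and Jiang \cite{JJ1} treated a smooth profile in a layer with no-slip walls, and Wang \cite{W2} treated two superposed fluids in a slab with a field of any direction. Both works give nonlinear instability strictly below a threshold and nonlinear stability strictly above it. The walls hold the ends of the field lines fixed, and this is the basis of the inhibition theory in \cite{JJ2}. A two-dimensional result for horizontal fields in a slab is proved in \cite{JJZ}. At the threshold itself, linear stability of the two-fluid problem is known \cite{W1}, but the nonlinear question is stated as open in \cite[Section 2]{W2}. We know of no earlier nonlinear stability theorem for the magnetic RT problem at the threshold, nor of one in $\Omega$.

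The density and the field are both carried by the fluid. We call $U_0$ \emph{frozen-in} if there is a volume-preserving diffeomorphism $\zeta_0(y)=y+\eta_0(y)$ of $\Omega$, with $\eta_0\in H^\infty$, such that
\begin{equation}\label{frozen}
(\br+\varrho_0)\circ\zeta_0=\br,\qquad N_0\circ\zeta_0=\bar M\cdot\nabla\eta_0 .
\end{equation}
This is the condition on the data used in \cite{JJ1,W2,JJZ}. It does not restrict $u_0$, and $\eta_0=0$ is allowed. We measure such data by
\[
\cI_k:=\|\eta_0\|_{W^{k,1}}+\|u_0\|_{W^{k,1}} .
\]
Our main theorem decides stability in this class for every constant field.

\begin{thm}\label{thm1}
Assume \eqref{profile} and let $\bar M\in\R^3$. The number $M_c$ is finite if and only if $\int\br'\,dx_3<0$, and the following alternative holds.
\begin{enumerate}
\item[(1)] Let $|\bar M_3|<M_c$. There are $\Lambda,\varepsilon,\iota>0$ and frozen-in data $U_0^\delta$, $0<\delta<\iota$, with $\cI_k\le C_k\delta$ for every $k$, such that $T^\delta:=\Lambda^{-1}\ln(\iota/\delta)<T^{\max}$ and
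\[
\|\varrho(T^\delta)\|_{L^2},\ \|u_h(T^\delta)\|_{L^2},\ \|u_3(T^\delta)\|_{L^2}\ge\varepsilon .
\]
If $\bar M_3\neq0$, or if $\bar M_1,\bar M_2$ are rationally independent, then also
\[
\|N_h(T^\delta)\|_{L^2},\ \|N_3(T^\delta)\|_{L^2}\ge\varepsilon .
\]
\item[(2)] Let $|\bar M_3|\ge M_c$. There are an absolute integer $k_0$ and constants $\epsilon_0,C>0$ such that, for all frozen-in data with $\cI_{k_0}\le\epsilon_0$, the solution is global and satisfies, for all $t\ge0$,
\begin{equation}\label{decay}
(1+t)^{\frac14}\|U\|_{H^4}+(1+t)^{\frac12}\|U\|_{L^\infty}
+(1+t)^{\frac34}\|(\varrho,u_3,N_3)\|_{L^2}\le C\cI_{k_0}.
\end{equation}
\end{enumerate}
\end{thm}

One would like part (2) to hold for all small data. It does not, however strong the field is.

\begin{thm}\label{thm2}
Assume \eqref{profile} and let $\bar M_3\ne0$.
\begin{enumerate}
\item[(1)] For every $k$ and $\delta>0$ there is $\varrho_0$ with $\|\varrho_0\|_{H^k}\le\delta$ such that the solution with data $(\varrho_0,0,0)$ satisfies $\|N(T)\|_{L^2}\ge1$ for some $T<T^{\max}$.
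\item[(2)] There are $\varepsilon>0$ and $\varrho^\star\in\bigcap_kW^{k,1}$ such that, for every $\delta>0$, the solution with data $(\delta\varrho^\star,0,0)$ satisfies $\|U(T)\|_{H^3}>\varepsilon$ for some $T<T^{\max}$.
\end{enumerate}
\end{thm}

\begin{rem}
By Theorems \ref{thm1}(1) and \ref{thm2}(1), the steady state is unstable from $H^k$ to $L^2$ for every $\bar M\in\R^3$ once all perturbations are admitted. Theorem \ref{thm2}(2) shows that \eqref{frozen} cannot be dropped even in the $W^{k,1}$ topology of Theorem \ref{thm1}(2). No exponential growth is asserted in Theorem \ref{thm2}.
\end{rem}

\begin{rem}
The proof gives $k_0=1003$, a value we have not tried to reduce. Theorem \ref{thm1}(2) requires no symmetry and no vanishing of the total momentum. Our endpoint result concerns \eqref{pert} in $\Omega$; we do not treat the interface problem of \cite{W2}.
\end{rem}

Section \ref{sec:lin} studies the linearized problem. Its main point is Lemma \ref{lem:coer}: at the critical field, incompressibility restores coercivity of the potential energy at the cost of one horizontal derivative. Section \ref{sec:nonlin} shows that the nonlinear estimates close despite this loss and the slow decay in an unbounded domain. Sections \ref{sec:pf1} and \ref{sec:pf2} prove the two theorems.

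Several tools come from earlier work. The Lagrangian formulation, and the use of the displacement as a multiplier, are taken from \cite{JJ1,W2}. Coupling low-order decay with high-order growth is the two-tier method of Guo and Tice \cite{GT2}. The instability proof follows the scheme of \cite{JJW,W2}, which rests on the variational method of \cite{GT1} and the bootstrap of Guo and Strauss \cite{GS}. The proof of Theorem \ref{thm2}(2), which plays dissipation against transport, is similar in spirit to \cite{KY}.

We close with notation. Put
\[
m=\bar M_3,\quad D=\bar M\cdot\nabla,\quad V=g\br',\quad J=(1-\Delta_h)^{1/2},\quad \jt=1+t .
\]
Fix $l$ with $\operatorname{supp}V\subset(-l,l)$, and let $\Sigma=\T\times(-l-1,l+1)$. The horizontal mean of $f$ is $f^\flat$, and $f^\sharp=f-f^\flat$. We write $\|\cdot\|_k$, $\|\cdot\|_{k,\Sigma}$ and $|\cdot|_k$ for the norms of $H^k(\Omega)$, $H^k(\Sigma)$ and $W^{k,\infty}(\Omega)$, and $(\cdot,\cdot)$ for the $L^2$ product. We also set
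\[
[f]_k=\sum_{|\alpha|\le k}\int_\R\|\partial^\alpha f(\cdot,x_3)\|_{L^2(\T)}\,dx_3 .
\]
Implicit constants may depend on $\br,g,\mu,L,\bar M$ and the orders of the norms. The Sobolev and H\"older inequalities give
\begin{equation}\label{basic1}
\|f\|_k\ls[f]_{k+1}\ls\|f\|_{W^{k+2,1}},\qquad [f_1f_2]_k\ls\|f_1\|_{k+2}\|f_2\|_k .
\end{equation}
If $m\neq0$, the identity $m\partial_3(f^2)^\flat=2(fDf)^\flat$ gives
\begin{equation}\label{basic2}
\sup_{x_3}\|f(\cdot,x_3)\|_{L^2(\T)}^2\ls\|f\|_0\|Df\|_0,\qquad |f|_0^2\ls\|J^2f\|_0\|J^2Df\|_0 .
\end{equation}

\section{Growth and decay for the linearized problem}\label{sec:lin}

With $(\varrho,u,N)=(-\br'w_3,w_t,Dw)$, the linearization of \eqref{pert} is the case $F=0$ of
\begin{equation}\label{lin}
\cP w+\nabla p=F,\quad \dv w=0,\qquad \cP w:=\br w_{tt}-\mu\Delta w_t-D^2w-Vw_3e_3 .
\end{equation}
The potential energy is
\[
W(w)=\|Dw\|_0^2-(Vw_3,w_3).
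\]

\subsection{The pressure and the potential energy}

\begin{lem}\label{lem:proj}
Let $v,\nabla p,F,G\in H^\infty$ satisfy $\br v+\nabla p=F$ and $\dv v=\dv G$. Then $\|v\|_k+\|\nabla p\|_k\ls\|F\|_k+\|G\|_k$ for every $k\ge0$.
\end{lem}
\begin{proof}
A solenoidal field $z\in L^2$ has $z_3^\flat=0$. Since $p^\sharp\in H^1$, it follows that $(z,\nabla p)=0$. Testing the equation with $v-G$ therefore proves the case $k=0$. The rest follows by differentiation and induction, because $[\partial^\alpha,\br]$ has order $|\alpha|-1$.
\end{proof}

The first assertion of the next lemma is \cite[Proposition 2.1]{JJW} when $\int V\neq0$.

\begin{lem}\label{lem:ground}
We have $M_c<\infty$ if and only if $\int V<0$. In that case there is $h\in C_0^\infty(-l,l)$, $h\not\equiv0$, such that $M_c^2(h'+h^2)=-V$.
\end{lem}
\begin{proof}
For $s>0$, let $\nu(s)$ be the lowest Neumann eigenvalue of $-s^2\partial_3^2-V$ on $(-l,l)$. A function in $H^1(-l,l)$ extends to $H^1(\R)$ with an arbitrarily small increase of its Dirichlet integral. Hence $s\ge M_c$ if and only if $\nu(s)\ge0$.

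Constants are not eigenfunctions, so $\nu(s)<-(2l)^{-1}\int V$. As $s\to\infty$, the normalized ground states tend to a constant, and $\nu(s)$ tends to this upper bound. This proves the first assertion. If $M_c<\infty$, then $\nu(M_c)=0$ by continuity. The corresponding ground state $\psi$ is positive on $[-l,l]$ and constant near $\pm l$. Take $h=\psi'/\psi$.
\end{proof}

\begin{lem}\label{lem:coer}
Let $|m|\ge M_c$. Then every vector field $w\in H^\infty$ satisfies $W(w)\ge0$ and
\begin{equation}\label{coer}
\|Dw\|_0^2+\|w_3\|_{0,\Sigma}^2\ls W(Jw)+\|D\dv w\|_0^2 .
\end{equation}
\end{lem}
\begin{proof}
Put $\kappa=M_c^2/m^2\in(0,1]$ and $z=Dw_3-mhw_3$. Integration by parts and Lemma \ref{lem:ground} give Jacobi's classical factorization
\[
W(w)=\|Dw_h\|_0^2+(1-\kappa)\|Dw_3\|_0^2+\kappa\|z\|_0^2 .
\]
So $W\geq0$, and $W(Jw)=W(w)+W(\partial_1w)+W(\partial_2w)$ controls $\|z\|_0^2+\|JDw_h\|_0^2$. Now
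\[
Dw_3=z\ \text{ for }|x_3|\ge l,\qquad \partial_3Dw_3=D\dv w-\dv_hDw_h .
\]
Poincar\'e's inequality in $x_3$ on $(-l-1,l+1)$ yields $\|Dw_3\|_0\ls\|z\|_0+\|\partial_3Dw_3\|_0$. This proves the bound for $Dw$.

It also bounds $mhw_3=Dw_3-z$. Since $|h|$ has a positive lower bound on some interval, integration along the lines parallel to $\bar M$ gives $\|w_3\|_{0,\Sigma}\ls\|hw_3\|_0+\|Dw_3\|_0$.
\end{proof}

\subsection{A fastest growing mode}

Let $H^1_\sigma$ be the space of solenoidal fields in $H^1$, and put
\[
W_\lambda(w)=W(w)+\lambda^2(\br w,w)+\lambda\mu\|\nabla w\|_0^2 .
\]

\begin{pro}\label{pro:mode}
Let $|m|<M_c$. There are $\Lambda>0$ and a smooth field $w^\star\in H^1_\sigma$ such that $W_\Lambda\ge0$ on $H^1_\sigma$ and $e^{\Lambda t}w^\star$ solves \eqref{lin} with $F=0$. The field $w^\star$ and all its derivatives decay exponentially, and $\br'w_3^\star$ and $w_h^\star$ are nonzero. If $m\ne0$, or if $\bar M_1,\bar M_2$ are rationally independent, then $Dw_h^\star$ and $Dw_3^\star$ are nonzero as well.
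\end{pro}
\begin{proof}
Choose $\psi\in C_0^\infty(\R)$ with $\int(m^2|\psi'|^2-V\psi^2)<0$. By Dirichlet's approximation theorem, there is a sequence of $\xi\in(L^{-1}\mathbb Z)^2$ with $|\xi|\to\infty$ and $\bar M_h\cdot\xi\to0$. Along it, the solenoidal fields
\[
w=\big(-|\xi|^{-2}\xi\,\psi'\sin(\xi\cdot x_h),\ \psi\cos(\xi\cdot x_h)\big)
\]
satisfy $W(w)\to2\pi^2L^2\int(m^2|\psi'|^2-V\psi^2)$. Hence $W$ takes negative values on $H^1_\sigma$.

For $\lambda>0$ define
\[
B_\lambda(w)=W_\lambda(w)+(Vw_3,w_3),\qquad \gamma(\lambda)=\sup_{0\ne w\in H^1_\sigma}\frac{(Vw_3,w_3)}{B_\lambda(w)}>0 .
\]
The supremum is attained, because $B_\lambda^{1/2}$ is an equivalent norm and $V$ has compact support. For $\lambda<\lambda'$ we have $B_\lambda\le B_{\lambda'}\le(\lambda'/\lambda)^2B_\lambda$, so $\gamma$ is continuous. Moreover $\gamma>1$ near $0$, and $\gamma\to0$ at infinity. Choose $\Lambda$ with $\gamma(\Lambda)=1$.

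Then $W_\Lambda$ is nonnegative and has a nontrivial kernel. It is diagonal in the horizontal frequencies, so the kernel contains a real $w^\star\ne0$ with only two opposite frequencies $\pm\xi$. Since $(Vw_3^\star,w_3^\star)=B_\Lambda(w^\star)>0$, we have $\br'w_3^\star\ne0$. The condition $\dv w^\star=0$ then forces $\xi\ne0$ and $w^\star_h\ne0$.

With $\mathbb P$ the Leray projection, the Euler--Lagrange equation reads
\[
(\Lambda\mu\Delta+D^2)w^\star=\mathbb P(\Lambda^2\br w^\star-Vw_3^\star e_3).
\]
It shows that $w^\star\in H^\infty$ and that $e^{\Lambda t}w^\star$ solves \eqref{lin}. For $|x_3|>l$ it implies $(\Lambda\mu\Delta+D^2-\Lambda^2\br)\Delta w^\star=0$. On each half-line this is an ODE with constant coefficients for the Fourier coefficients of $w^\star$, and its $L^2$ solutions decay exponentially. Finally, under either extra hypothesis, $D$ is injective on $H^1$ functions with horizontal frequencies $\pm\xi$.
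\end{proof}

\subsection{Decay estimates}

In this subsection $|m|\ge M_c$. We consider solutions of \eqref{lin} that are smooth in time with values in $H^\infty$. For such data and forces they exist and are unique, by the usual linear energy method.

\begin{lem}\label{lem:hom}
Let $w$ solve \eqref{lin} with $F=0$, $w^\flat=0$ and $\|w(0)\|_2+\|w_t(0)\|_2\le1$. Then, for $j=0,1$ and $\beta=0$,
\begin{equation}\label{hom}
\|\partial_t^jw\|_1\ls\jt^{-\beta-j},\qquad
W(\partial_t^jw)^{\frac12}+\|\partial_t^{j+1}w\|_0\ls\jt^{-\beta-j-\frac12}.
\end{equation}
The same estimates hold with $\beta=1/4$ if, in addition,
\[
\br w_t(0)-\mu\Delta w(0)=F^1+DF^2+\nabla p_0,\qquad [F^1]_1+\|F^2\|_1\le1 .
\]
\end{lem}
\begin{proof}
Set
\[
a_1=(\br w_t,w_t)+W(w),\qquad a_0=C_0a_1+(\br w_t,w)+\tfrac\mu2\|\nabla w\|_0^2 .
\]
Define $a_3$ and $a_2$ by the same two formulas with $w_t$ in place of $w$. Poincar\'e's inequality holds since $w^\flat=0$. So, for large $C_0$, $a_0$ is equivalent to $\|w\|_1^2+\|w_t\|_0^2$, and $a_2$ to $\|w_t\|_1^2+\|w_{tt}\|_0^2$. Test \eqref{lin} with $w_t$ and $w$, and its time derivative with $w_{tt}$ and $w_t$. This gives
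\[
a_1'=-2\mu\|\nabla w_t\|_0^2,\quad a_3'=-2\mu\|\nabla w_{tt}\|_0^2,\quad a_0'\le-ca_1,\quad a_2'\le-ca_3,
\]
and hence $(a_1+a_3)'\le-ca_2$. All the $a_i$ are nonincreasing, and $a_i(0)\ls1$ by Lemma \ref{lem:proj}. Integration over $(t,2t)$ yields
\[
ta_1(2t)\ls a_0(t),\qquad ta_2(2t)\ls a_1(t)+a_3(t),\qquad ta_3(2t)\ls a_2(t).
\]
In particular $t^2a_2(4t)\ls a_0(t)+a_2(t)$. If $a_0\ls\jt^{-2\beta}$ with $0\le\beta\le1/4$, two applications of this inequality give $a_2\ls\jt^{-2\beta-2}$. Then $a_i\ls\jt^{-2\beta-i}$ for all $i$, which is \eqref{hom}. This settles the case $\beta=0$.

Under the additional hypothesis, $z=\int_0^tw\,ds$ solves \eqref{lin} with the time-independent force $F^1+DF^2$. Testing with $z_t$ gives
\[
Y(t)^2:=W(z(t))+2\mu\int_0^t\|\nabla w\|_0^2\,ds\le C+2(F^1+DF^2,z(t)).
\]
We have $\|z\|_0\ls t^{1/2}Y$, and $\|J^{-1}Dz\|_0\ls Y$ by Lemma \ref{lem:coer}. Thus \eqref{basic2} implies
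\[
|(F^1,z)|\ls[F^1]_1\|J^{-1}z\|_0^{\frac12}\|J^{-1}Dz\|_0^{\frac12}\ls t^{\frac14}Y,\qquad |(DF^2,z)|\ls Y .
\]
Hence $Y\ls\jt^{1/4}$, and $ta_0(t)\le\int_0^ta_0\,ds\ls Y^2+a_1(0)\ls\jt^{1/2}$, as required.
\end{proof}

\begin{pro}\label{pro:osc}
Let $w$ solve \eqref{lin} on $[0,T]$ with $F=F^1+DF^2+F^3_t$, where $w$ and all $F^i$ have zero horizontal mean. Suppose that
\begin{gather*}
[w(0)]_7+[w_t(0)]_7+[F^3(0)]_7\le1,\\
[F^1]_7+\|F^2\|_7+\|F_t^3\|_7\le\jt^{-\frac65},\qquad \|F^3\|_7\le\jt^{-\frac7{10}}.
\end{gather*}
Then, uniformly in $T$,
\[
\jt^{\frac14}\|J^3w\|_1+\jt^{\frac34}\big(\|J^3Dw\|_0+\|J^3w_3\|_{0,\Sigma}\big)+\jt^{\frac98}\|(w_t,w_{tt})\|_0\ls1 .
\]
\end{pro}
\begin{proof}
Replace $w$ by $J^4w$, so that the hypotheses hold with the index $3$ instead of $7$. By Lemma \ref{lem:coer}, it suffices to obtain the decay exponents $1/4$, $3/4$ and $9/8$ for $\|w\|_1$, $W(w)^{1/2}$ and $\|(w_t,w_{tt})\|_0$. Note that $W^{1/2}$ is a seminorm.

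Let $S(t)F$ be the solution of the homogeneous problem with data $(0,v)$, where $\br v+\nabla p=F$ and $\dv v=0$. Then $w$ is the sum of a homogeneous solution and $\int_0^tS(t-s)F(s)\,ds$. The second time derivative of the integral contains the extra term $S'(0)F(t)$, which is $O(\jt^{-6/5})$ in $L^2$.

By \eqref{basic1}, Lemma \ref{lem:hom} applies with $\beta=1/4$ to the homogeneous part and to $S(\cdot)(F^1+DF^2)(s)$. These contributions obey the required bounds, because
\begin{equation}\label{conv}
\int_0^t\langle t-s\rangle^{-a}\langle s\rangle^{-\frac65}ds\ls\jt^{-\min\{a,6/5\}}\qquad(a>0).
\end{equation}

It remains to treat $\tilde w=\int_0^tS(t-s)F^3_s\,ds$, for which we use $\beta=0$. The bound on $\tilde w_{tt}$ follows from \eqref{conv} with $a=3/2$. For the other bounds we may assume $t\ge4$. If $0\le\tau\le t/2$, then
\begin{align*}
\tilde w(t)+S(t)F^3(0)={}&\int_{t-\tau}^tS(t-s)F_s^3\,ds+S(\tau)F^3(t-\tau)\\
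&+\int_0^{t-\tau}S'(t-s)F^3\,ds .
\end{align*}
The same formula holds for $\tilde w_t$, with $S',S''$ in place of $S,S'$. The term $S(t)F^3(0)$ is covered by the case $\beta=1/4$. The right-hand side is estimated as follows.
\begin{itemize}
\item With $\tau=0$, its $H^1$ norm is $O(t^{-7/10}\ln t)$.
\item With $\tau=\sqrt t$, its $W^{1/2}$ seminorm is $O(\tau^{1/2}t^{-6/5}+\tau^{-1/2}t^{-7/10})=O(t^{-19/20})$.
\item With $\tau=t/2$ in the formula for $\tilde w_t$, its $L^2$ norm is $O(t^{-6/5}\ln t)$.
\end{itemize}
All three rates are better than required.
\end{proof}

The horizontal mean carries damped Alfv\'en waves and needs a separate estimate.

\begin{pro}\label{pro:mean}
Let $b(t,x_3)$ solve $\br b_{tt}-\mu\partial_3^2b_t-m^2\partial_3^2b=\partial_3F$ on $[0,T]\times\R$. Suppose that $\|b(0)\|_{H^3}+\|b_t(0)\|_{H^2\cap L^1}\le1$ and $\|F\|_{H^3}\le\jt^{-6/5}$. Then, uniformly in $T$,
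\[
\jt^{\frac14}\|(\partial_3b,b_t)\|_{L^2}+\jt^{\frac34}\|(\partial_3^2b,\partial_3b_t)\|_{L^2}+\jt\|\partial_3b_t\|_{L^\infty}\ls1 .
\]
\end{pro}
\begin{proof}
The operator $\cL=-\br^{-1}\partial_3^2$ is nonnegative and self-adjoint on $L^2(\br\,dx_3)$, whose norm we denote by $\|\cdot\|$. It satisfies $\|\cL^{1/2}\varphi\|=\|\varphi'\|_{L^2}$. Let $\Pi_s$ be its spectral projection on $[0,s]$. If $\varphi=\Pi_s\varphi$, then $\|\varphi'\|_{L^2}\le s^{1/2}\|\varphi\|$ and $\|\varphi\|_{L^\infty}\ls s^{1/4}\|\varphi\|$. By duality,
\begin{equation}\label{spec}
\|\Pi_sY_0\|\ls s^{1/4}\quad(0<s\le1),\qquad \|Y_0\|+\|\cL Y_0\|\ls1
\end{equation}
holds for $Y_0=(\cL^{1/2}b(0),b_t(0))$. It also holds for $Y_0=(0,\br^{-1}\partial_3f)$ whenever $\|f\|_{H^3}\le1$.

At the spectral value $s$, the homogeneous equation is $\ddot y+\mu s\dot y+m^2sy=0$. For a small fixed $\kappa>0$, the quantity $e=\dot y^2+m^2sy^2+\kappa\min\{s,1\}y\dot y$ is equivalent to $\dot y^2+sy^2$ and satisfies $\dot e\le-c\min\{s,1\}e$. Decompose the spectrum dyadically. For homogeneous solutions with data as in \eqref{spec}, we obtain
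\[
\|\cL^{j/2}(\cL^{1/2}b,b_t)\|\ls\jt^{-\frac14-\frac j2},\qquad j=0,1,2 .
\]
The cases $j=1,2$ give $\|\partial_3b_t\|_{L^\infty}\ls\jt^{-1}$. Duhamel's formula and \eqref{conv} finish the proof.
\end{proof}

\section{Nonlinear estimates for the perturbation}\label{sec:nonlin}

\subsection{Local solutions and an Eulerian estimate}\label{sec:local}

By \cite[Proposition 3.1]{JJW}, data in $H^3\times H^4\times H^3$ with $\inf(\br+\varrho_0)>0$ and $\dv u_0=\dv N_0=0$ generate a unique local solution of \eqref{pert}, continuous in time with values in that space. We recall the standard estimate that propagates higher regularity. For $k\ge3$, let
\[
E_k(U)=\sum_{|\alpha|\le k}\int_\Omega\big(|\partial^\alpha\varrho|^2+\rho|\partial^\alpha u|^2+|\partial^\alpha N|^2\big)\,dx .
\]
When $E_k$ is differentiated, the transport terms vanish. The terms containing $M\cdot\nabla\partial^\alpha N$ and $M\cdot\nabla\partial^\alpha u$ cancel each other. As long as $\|U\|_3\le B$, Moser's commutator estimates and the proof of Lemma \ref{lem:proj}, with $\rho$ in place of $\br$, give
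\[
\|u_t\|_{k-1}\le C_B(\|u\|_{k+1}+\|U\|_k),\qquad E_k'+\mu\|\nabla u\|_k^2\le C_B(1+\|u\|_4)E_k .
\]
The case $k=3$ bounds $\int\|u\|_4^2\,dt$ on finite intervals, and Gronwall's inequality then bounds every $E_k$. Thus our data produce solutions with $U,\nabla q\in C^\infty([0,T^{\max}),H^\infty)$. If $T^{\max}<\infty$, then $\|U\|_3$ is unbounded.

For $k=3$, each term left after the cancellations contains a factor controlled by $\|u\|_3$. So there is $\delta_0>0$ such that
\[
E_3'+2\mu\|\nabla u\|_3^2\ls\|u\|_3(\|U\|_3+\|u_t\|_2)\ls\|u\|_3(\|U\|_3+\|u\|_4)
\]
whenever $\|U\|_3\le\delta_0$. Interpolating $\|u\|_3$ between $\|u\|_0$ and $\|u\|_4$, we obtain, for every $\nu>0$,
\begin{equation}\label{E3}
E_3'\le\nu E_3+C_\nu\|u\|_0^2\qquad\text{if }\|U\|_3\le\delta_0 .
\end{equation}

\subsection{Lagrangian coordinates}

In the rest of this section $|m|\ge M_c$ and the data are frozen-in. Let $\zeta=y+\eta$ be the flow of $u$ with $\zeta(0)=\zeta_0$. Put
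\[
v=u\circ\zeta=\eta_t,\qquad Q=q\circ\zeta,\qquad A=(\nabla\zeta)^{-T},\qquad \Gamma=A^TA .
\]
Since $\det\nabla\zeta=1$, the matrix $A$ is a polynomial in $\nabla\eta$, and $\partial_kA_{jk}=0$. The relations \eqref{frozen} are propagated by the flow:
\begin{equation}\label{cauchy}
\varrho\circ\zeta=\br(y_3)-\br(y_3+\eta_3),\qquad N\circ\zeta=D\eta .
\end{equation}
Therefore \eqref{pert} becomes
\begin{equation}\label{lag}
\cP\eta+\nabla Q=f,\qquad \dv\eta=d,\qquad \dv v_t=\dv G,
\end{equation}
where
\begin{align*}
f&=\mu\dv((\Gamma-I)\nabla v)-(A-I)\nabla Q+Re_3,\\
R&=g\big(\br(y_3+\eta_3)-\br(y_3)-\br'(y_3)\eta_3\big),\\
d&=1+\dv\eta-\det(I+\nabla\eta),\qquad G=\partial_t\big((I-A^T)v\big).
\end{align*}
The function $d$ consists of quadratic and cubic terms in $\nabla\eta$. If $|\eta_3|_0<1$, then $R$ is supported in $\Sigma$. Lemma \ref{lem:proj} gives
\begin{equation}\label{press}
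\|v_t\|_k+\|\nabla Q\|_k\ls\|\nabla v\|_{k+1}+\|D^2\eta\|_k+\|\eta_3\|_{k,\Sigma}+\|f\|_k+\|G\|_k .
\end{equation}

Take horizontal means in the identities $\partial_kA_{jk}=0$, $\dv(A^Tv)=0$ and $\partial_k(A_{3k}\eta_3)=1-A_{33}$. Since $\eta$ and $v$ vanish at infinity, we get
\begin{equation}\label{means}
A_{j3}^\flat=\delta_{j3},\qquad v_3^\flat=\big((I-A^T)v\big)_3^\flat,\qquad \eta_3^\flat=-\big((A_{33}-1)\eta_3^\sharp\big)^\flat .
\end{equation}

Fix $K=1000$, and define
\[
\cE=\|\nabla\eta\|_K^2+\|v\|_K^2,\qquad X=X_0+\jt^{-1/2}\cE^{1/2},
\]
where
\begin{align*}
X_0={}&\jt^{\frac14}\big(\|v\|_0+\|\nabla\eta\|_0+\|J^3\eta^\sharp\|_0\big)+\jt|\partial_3v^\flat|_0+\jt^{\frac98}\|(v^\sharp,v_t^\sharp)\|_0\\
&+\jt^{\frac34}\big(\|J^3D\eta^\sharp\|_0+\|J^3\eta_3\|_{0,\Sigma}+\|\partial_3^2\eta^\flat\|_0+\|\partial_3v^\flat\|_0\big).
\end{align*}
Let $\cI=\cI_{K+3}$. If $\cI$ is small, then \eqref{basic1}, the chain rule and \eqref{press} with $k=2$ show that
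\begin{equation}\label{initial}
X(0)+[\eta(0)]_7+[v(0)]_7\ls\cI .
\end{equation}

\begin{pro}\label{pro:apriori}
There are $\epsilon_*,C_*>0$, independent of $T<T^{\max}$, with the following property. If $\cI\le\epsilon\le\epsilon_*$ and $X\le\epsilon$ on $[0,T]$, then $X\le C_*(\cI+\epsilon^2)$ on $[0,T]$.
\end{pro}

The next three subsections prove this proposition. We write $\epsilon_1=\cI+\epsilon^2$.

\subsection{Consequences of the a priori assumption}

Suppose that $\|z\|_0\ls\epsilon\jt^{-\beta}$ with $0\le\beta\le3/2$, and that $\|z\|_{K-2}\ls\epsilon\jt^{1/2}$. Since $24/(K-2)<1/40$, interpolation gives $\|z\|_{12}\ls\epsilon\jt^{-\beta+1/40}$. The same is true on $\Sigma$. Hence
\begin{equation}\label{int1}
\begin{gathered}
\|(\nabla\eta,v)\|_{11}\ls\epsilon\jt^{-\frac9{40}},\qquad \|v^\sharp\|_{12}\ls\epsilon\jt^{-\frac{11}{10}},\\
\|(D\nabla\eta,D\eta^\sharp,\nabla v)\|_{11}+\|\eta_3\|_{11,\Sigma}\ls\epsilon\jt^{-\frac{29}{40}},\qquad
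|(\nabla\eta,v)|_9\ls\epsilon\jt^{-\frac{19}{40}},
\end{gathered}
\end{equation}
where the last bound uses \eqref{basic2}.

We also need some bounds with no loss in the exponent. Apply \eqref{basic2} to $\eta^\sharp$, $\nabla_h\eta$, $\partial_3\eta^\flat$ and $v^\flat$. Use \eqref{int1} for $D\eta^\sharp$, $D\nabla\eta$ and $v^\sharp$, and \eqref{means} for $\eta_3^\flat$. As $\partial_1,\partial_2,D$ span all first derivatives, we find
\begin{equation}\label{sharp}
|(\nabla\eta,D\nabla\eta,\eta_3,v)|_0\ls\epsilon\jt^{-\frac12},\quad |\nabla v|_0\ls\epsilon\jt^{-1},\quad |\eta_3^\flat|_0\ls\epsilon^2\jt^{-1}.
\end{equation}

By \eqref{int1},
\[
\|f\|_9+\|G\|_9\ls\epsilon\big(\|(v_t,\nabla Q)\|_9+\|\nabla v\|_{10}+\|\eta_3\|_{9,\Sigma}\big).
\]
Inserting this in \eqref{press} proves the first of the estimates
\begin{equation}\label{int2}
\|(v_t,\nabla Q)\|_9\ls\epsilon\jt^{-\frac{29}{40}},\qquad \|v_t^\sharp\|_{12}\ls\epsilon\jt^{-\frac{11}{10}} .
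\end{equation}
Moser's estimates now give $\|(f,G)\|_{K-2}\ls\epsilon(\|(v_t,\nabla Q)\|_{K-2}+\epsilon\jt^{1/2})$. So $\|v_t\|_{K-2}\ls\epsilon\jt^{1/2}$ by \eqref{press}, and interpolation proves the second estimate.

From \eqref{int1} and \eqref{int2} we obtain the quadratic bounds
\begin{equation}\label{quad}
\|(f,G,d_{tt})\|_7+\|(d_t,Dd)\|_9\ls\epsilon^2\jt^{-\frac65},\qquad \|d\|_9\ls\epsilon^2\jt^{-\frac7{10}} .
\end{equation}
The linear part of $\Gamma-I$ is $-\nabla\eta-(\nabla\eta)^T$. Thus
\begin{equation}\label{Gt}
\|\Gamma_t^\sharp\|_8\ls\|v^\sharp\|_9+|\nabla\eta|_8\|\nabla v\|_8\ls\epsilon\jt^{-\frac{11}{10}} .
\end{equation}

Next we isolate the slowly decaying part of the pressure. Define $r$ by
\begin{equation}\label{split}
\nabla Q=D^2\eta^\sharp+V\eta_3e_3+r .
\end{equation}
Using \eqref{lag}, \eqref{means} and $\partial_3\eta_3^\flat=d^\flat$, we compute
\[
r^\sharp=\mu\Delta v^\sharp-\br v_t^\sharp+f^\sharp,\qquad r^\flat=(\mu\partial_3d_t+mDd-\br G_3+f_3)^\flat e_3 .
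\]
Consequently
\begin{equation}\label{rest}
\|r\|_7\ls\epsilon\jt^{-\frac{11}{10}} .
\end{equation}

Finally, we remove the divergence of $\eta^\sharp$ by a horizontal field, which does not enter the gravity term:
\[
\phi=(\nabla_h\Delta_h^{-1}d^\sharp,0),\qquad w=\eta^\sharp-\phi .
\]
Then $\dv w=0$, $w^\flat=0$ and $w_3=\eta_3^\sharp$. The field $\phi$ obeys all the bounds for $d$ in \eqref{quad}. Since $J^2D^2w$ is orthogonal to gradients, \eqref{split} yields
\begin{equation}\label{sharpQ}
\|J^2\nabla Q\|_0\le\|J^2(D^2\phi+V\eta_3e_3+r)\|_0\ls\epsilon\jt^{-\frac34}.
\end{equation}

\subsection{Estimate of the decaying norms}

The mean velocity and the pressure decay too slowly for $f$ to be treated as an integrable source. We therefore rewrite $f^\sharp$ by means of \eqref{split} and the identity
\[
\big((\Gamma-I)\nabla v^\flat\big)^\sharp=\partial_t(\Gamma^\sharp\nabla\eta^\flat)-\Gamma_t^\sharp\nabla\eta^\flat .
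\]
The result is $\cP w+\nabla Q^\sharp=f^\sharp-\cP\phi=F^1+DF^2+F_t^3$, with
\begin{align*}
F^1&=\Big\{\mu\dv\big((\Gamma-I)\nabla v^\sharp-\Gamma_t^\sharp\nabla\eta^\flat\big)+(DA)D\eta^\sharp\\
&\qquad-(A-I)(V\eta_3e_3+r)+Re_3\Big\}^\sharp,\\
F^2&=D\phi-\big((A-I)D\eta^\sharp\big)^\sharp,\\
F^3&=\mu\dv(\Gamma^\sharp\nabla\eta^\flat)+\mu\Delta\phi-\br\phi_t .
\end{align*}

We bound $[F^1]_7$ using \eqref{basic1}, \eqref{int1}, \eqref{Gt} and \eqref{rest}. Every term has a factor $\epsilon^2$, and the decay exponents are as follows.
\begin{itemize}
\item The terms containing $v^\sharp$, $\Gamma_t^\sharp$ or $r$ have exponent $\frac9{40}+\frac{11}{10}>\frac65$.
\item The term $(DA)D\eta^\sharp$ has exponent $\frac{58}{40}$.
\item The terms $R$ and $(A-I)V\eta_3e_3$ are supported in $\Sigma$, where $[\cdot]_7\ls\|\cdot\|_7$. Their exponents are $\frac{58}{40}$ and $\frac{19}{40}+\frac{29}{40}=\frac65$.
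\end{itemize}
For $F^2$ and $F^3$ we use \eqref{int1} and \eqref{quad}. Altogether,
\[
[F^1]_7+\|F^2\|_7+\|F_t^3\|_7\ls\epsilon^2\jt^{-\frac65},\qquad \|F^3\|_7\ls\epsilon^2\jt^{-\frac7{10}} .
\]
Since $\phi$ and $F^3$ are at least quadratic, \eqref{basic1} and \eqref{initial} give
\[
[w(0)]_7+[w_t(0)]_7+[F^3(0)]_7\ls\epsilon_1 .
\]
Proposition \ref{pro:osc} now bounds by $C\epsilon_1$ all the contributions of $\eta^\sharp=w+\phi$ to $X_0$.

For $j=1,2$, the function $b=\eta_j^\flat$ solves the equation of Proposition \ref{pro:mean} with
\[
F=\big(\mu(\Gamma-I)_{3k}\partial_kv_j-A_{j3}Q^\sharp\big)^\flat .
\]
Here $Q^\flat$ has dropped out because $A_{j3}^\flat=0$. As $\|Q^\sharp\|_3\ls\|\nabla Q\|_3$, we have $\|F\|_3\ls\epsilon^2\jt^{-6/5}$. Thus $\eta_h^\flat$ also contributes at most $C\epsilon_1$ to $X_0$.

Lastly, $\partial_3\eta_3^\flat=d^\flat$, $m\partial_3^2\eta_3^\flat=(Dd)^\flat$ and $\partial_3v_3^\flat=d_t^\flat$. Together with \eqref{means}, \eqref{sharp} and \eqref{quad}, this shows that $\eta_3^\flat$ contributes at most $C\epsilon^2$. We have proved
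\begin{equation}\label{low}
X_0\ls\epsilon_1\quad\text{on }[0,T].
\end{equation}

\subsection{Estimate of the highest derivatives}

Define
\begin{align*}
\cR&=\|v\|_K^2+\|D\eta\|_{K-1}^2+\|\eta_3\|_{K-1,\Sigma}^2,\\
\cD&=\cR+\|\nabla v\|_K^2+\|(D^2\eta,v_t,\nabla Q)\|_{K-1}^2,\qquad Z^2=\cD+\jt^{-1}\cE .
\end{align*}
Because of the loss in Lemma \ref{lem:coer}, $\cD$ contains $D\eta$ only in $H^{K-1}$. We claim that nevertheless
\begin{equation}\label{tame}
\jt^{\frac12}\|f\|_{K-1}+\|G\|_{K-1}+\|(d,d_t)\|_K\ls\epsilon Z .
\end{equation}
For all terms except $(A-I)\nabla Q$, this follows from Moser's estimates, \eqref{sharp} and the bound $|v_t|_0\ls\epsilon\jt^{-1/2}$ contained in \eqref{int2}. For the remaining term we use
\begin{equation}\label{bony}
\|ab\|_{K-1}\ls|a|_0\|b\|_{K-1}+\|J^2b\|_0\|a\|_K^{\frac12}\|Da\|_{K-2}^{\frac12}.
\end{equation}
To prove \eqref{bony}, take Bony's decomposition of $ab$. The first term on the right bounds everything except the paraproduct $\sum_jS_{j-2}b\,\Delta_ja$. By \eqref{basic2} and $H^2(\T)\subset L^\infty(\T)$,
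\[
\|S_{j-2}b\,\Delta_ja\|_0^2\ls\|J^2b\|_0^2\,\|\Delta_ja\|_0\|D\Delta_ja\|_0 .
\]
Multiplying by $4^{j(K-1)}$ and summing by Cauchy--Schwarz gives \eqref{bony}.

Now take $a=A-I$ and $b=\nabla Q$. We have $\|a\|_K\ls\jt^{1/2}Z$ and
\[
\|Da\|_{K-2}\ls\|D\eta\|_{K-1}+|D\nabla\eta|_0\,\cE^{1/2}\ls Z .
\]
By \eqref{sharp} and \eqref{sharpQ}, $\|ab\|_{K-1}\ls\epsilon\jt^{-1/2}Z$. This completes the proof of \eqref{tame}.

For $|\alpha|=K$, put $\partial_*^\alpha=\partial_1^{\alpha_1}\partial_2^{\alpha_2}D^{\alpha_3}$ and $\theta=\partial_*^\alpha\eta$, and define
\begin{align*}
e_\alpha&=\tfrac12(\br\theta_t,\theta_t)+\tfrac12W(\theta)+(\br\theta_t,\theta)+\tfrac\mu2\|\nabla\theta\|_0^2,\\
\cD_\alpha&=\mu\|\nabla\theta_t\|_0^2+W(\theta).
\end{align*}
Apply $\partial_*^\alpha$ to \eqref{lag} and test with $\theta_t+\theta$. We get
\[
e_\alpha'+\cD_\alpha=(\br\theta_t,\theta_t)+\big(\partial_*^\alpha Q,\partial_*^\alpha(d_t+d)\big)+(\partial_*^\alpha f+\mathcal C_\alpha,\theta_t+\theta),
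\]
where $\mathcal C_\alpha=[\partial_*^\alpha,V]\eta_3e_3-[\partial_*^\alpha,\br]v_t$. If $\alpha_3=0$, then $\mathcal C_\alpha=0$. If $\alpha_3>0$, then $\|\mathcal C_\alpha\|_0^2\ls\cD$ and $\|\theta_t+\theta\|_0^2\ls\cR$. In the term with $f$ we integrate by parts once and use $\|\theta_t+\theta\|_1\ls\jt^{1/2}Z$. By \eqref{tame},
\begin{equation}\label{ealpha}
e_\alpha'+\cD_\alpha\ls\|v\|_K^2+\epsilon Z^2+\mathbf 1_{\{\alpha_3>0\}}\sqrt{\cD\cR}.
\end{equation}

We next compare $\cD$ with the $\cD_\alpha$. For $\alpha_3>0$ we have $\|D\theta\|_0^2\le W(\theta)+C\cR$. Together with \eqref{press} and \eqref{tame}, this gives
\begin{equation}\label{D1}
\cD\ls\sum_{|\alpha|=K}\cD_\alpha+\cR+\epsilon Z^2 .
\end{equation}
Let $\cD_h$ be the sum of the $\cD_\alpha$ with $\alpha_3=0$. Apply Lemma \ref{lem:coer} to the horizontal derivatives of $\eta$ of order $K-1$. Since $W$ is nonnegative and diagonal in the horizontal frequencies,
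\[
\|\nabla_h^{K-1}D\eta\|_0^2+\|\nabla_h^{K-1}\eta_3\|_{0,\Sigma}^2\ls\cD_h+\|d\|_K^2\ls\cD_h+\epsilon Z^2 .
\]
Horizontal derivatives of lower order are controlled by this bound and \eqref{low}. The rest of $\cR$ is at most $C(\|v\|_K^2+\|(D\eta,D^2\eta)\|_{K-2}^2)$. Now \eqref{low} bounds $\|v\|_0$, $\|D\eta\|_0$ and $\|D^2\eta\|_{H^{-1}}$ by $C\epsilon_1$. Interpolation therefore gives, for every $\nu>0$,
\begin{equation}\label{D2}
\cR\le C(\cD_h+\epsilon Z^2)+\nu\cD+C_\nu\epsilon_1^2,\qquad \|v\|_K^2\le\nu\cD+C_\nu\epsilon_1^2 .
\end{equation}

Sum \eqref{ealpha} over all $\alpha$, and use \eqref{D1}, Young's inequality and the first bound in \eqref{D2}. This yields
\[
\frac{d}{dt}\sum_\alpha e_\alpha+c\cD\le C_1(\cD_h+\epsilon_1^2+\epsilon Z^2).
\]
Add $C_1$ times the inequalities \eqref{ealpha} with $\alpha_3=0$, and use the second bound in \eqref{D2}. For $\tilde\cE=\sum_\alpha e_\alpha+C_1\sum_{\alpha_3=0}e_\alpha$ and small $\epsilon$, we obtain
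\[
\tilde\cE'\le C\epsilon_1^2+C\epsilon\jt^{-1}\cE .
\]
Since $W\ge0$, interpolation and \eqref{low} also give $c\cE-C\epsilon_1^2\le\tilde\cE\le C\cE$. Hence, for a large constant $C_2$ and small $\epsilon_*$, the function $Y=\tilde\cE+C_2\epsilon_1^2$ satisfies
\[
\cE\ls Y,\qquad Y(0)\ls\epsilon_1^2,\qquad Y'\le C\epsilon_1^2+\frac{Y}{2\jt}.
\]
It follows that $\cE\ls\epsilon_1^2\jt$. Together with \eqref{low}, this proves Proposition \ref{pro:apriori}. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}

The assertion about $M_c$ is contained in Lemma \ref{lem:ground}.

\subsection{Instability below the critical number}

Take $\Lambda$ and $w^\star$ from Proposition \ref{pro:mode}, and put $U^\star=(-\br'w_3^\star,\Lambda w^\star,Dw^\star)$. Let $\zeta_0$ be the time-$\delta$ flow map of $w^\star$; it preserves volume. Define $(\varrho_0,N_0)$ by \eqref{frozen}, and let $u_0=\delta\Lambda w^\star$. The exponential decay of $w^\star$ gives $\cI_k\le C_k\delta$, and Taylor's formula gives
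\begin{equation}\label{data}
\|U_0^\delta-\delta U^\star\|_3\ls\delta^2 .
\end{equation}
Only \eqref{data} is used below. The argument therefore also covers data of the exact form $\delta U^\star$, as considered in \cite{JJW}.

Consider the largest time interval starting at $0$ on which
\begin{equation}\label{boot}
\|U\|_3\le\delta_0,\qquad \|U\|_0\le2\|U^\star\|_0\,\delta e^{\Lambda t}.
\end{equation}
On it, \eqref{E3} with $\nu=\Lambda$ gives
\begin{equation}\label{H3}
\|U\|_3+\|u_t\|_0\ls\delta e^{\Lambda t}.
\end{equation}
So the nonlinear terms of \eqref{pert} are $O(\delta^2e^{2\Lambda t})$ in $L^2$.

Put $U^{\rm d}=U-\delta e^{\Lambda t}U^\star$ and $\theta=\int_0^tu^{\rm d}ds$. Integrating the equations for the density and the field in time, we get
\[
\|\varrho^{\rm d}+\br'\theta_3\|_0+\|N^{\rm d}-D\theta\|_0\ls\delta^2e^{2\Lambda t}.
\]
Hence $\theta$ solves \eqref{lin} with $\|F\|_0\ls\delta^2e^{2\Lambda t}$, $\theta(0)=0$ and $\|\theta_t(0)\|_0\ls\delta^2$. Let $\lambda=3\Lambda/2$ and $z=e^{-\lambda t}\theta$. Testing the equation for $z$ with $z_t$ gives
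\[
\frac12\frac d{dt}\big((\br z_t,z_t)+W_\lambda(z)\big)+2\lambda(\br z_t,z_t)+\mu\|\nabla z_t\|_0^2=e^{-\lambda t}(F,z_t).
\]
As $W_\Lambda\ge0$, we have $W_\lambda(z)\ge c\|z\|_1^2$. Thus $\|z_t\|_0+\|z\|_1\ls\delta^2e^{\Lambda t/2}$, and
\begin{equation}\label{error}
\|U-\delta e^{\Lambda t}U^\star\|_0\ls\delta^2e^{2\Lambda t}.
\end{equation}

If $\iota$ is small, \eqref{H3} and \eqref{error} strictly improve \eqref{boot} as long as $\delta e^{\Lambda t}\le\iota$. So $T^\delta<T^{\max}$ and $\|U(T^\delta)-\iota U^\star\|_0\ls\iota^2$. By Proposition \ref{pro:mode}, each component of $U^\star$ listed in part (1) is nonzero. Decreasing $\iota$ once more completes the proof. \qed

\subsection{Stability at and above the critical number}

Take $k_0=K+3$. We may assume $\cI>0$. Put $\epsilon=C^*\cI$, where $C^*\ge4C_*+1$ is so large that $X(0)\le\epsilon/2$ by \eqref{initial}. For small $\cI$, Proposition \ref{pro:apriori} improves $X\le\epsilon$ to $X\le\epsilon/2$. By continuity, $X\le\epsilon$ on $[0,T^{\max})$.

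By \eqref{int1}, composition with $\zeta^{-1}$ is uniformly bounded on $H^4$. Hence \eqref{cauchy} gives
\[
\|U\|_4\ls\|(v,\nabla\eta)\|_0+\|(\nabla v,D\nabla\eta)\|_3+\|\eta_3\|_{4,\Sigma}\ls\epsilon\jt^{-\frac14}.
\]
In particular $T^{\max}=\infty$. The $L^\infty$ bound in \eqref{decay} follows from \eqref{sharp}. Finally, \eqref{means} and $D\eta_3^\flat=md^\flat$ give
\[
\|(\varrho,u_3,N_3)\|_0\ls\|\eta_3\|_{0,\Sigma}+\|(v^\sharp,D\eta^\sharp)\|_0+|\nabla\eta|_0\|(v,\nabla\eta)\|_0\ls\epsilon\jt^{-\frac34}.
\]
This proves part (2). \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}

\subsection{Growth of the magnetic field}

Given $\omega\in(0,1]$, choose $\xi=(1/L,0,\xi_3)$ with $\bar M\cdot\xi=\omega$, and put $e=e_3-\xi_3\xi/|\xi|^2$. Both $|\xi|$ and $|e|$ are bounded above and below independently of $\omega$. Let $\beta$ solve
\[
\br(+\infty)\ddot\beta+\mu|\xi|^2\dot\beta+\omega^2\beta=-g,\qquad \beta(0)=\dot\beta(0)=0 .
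\]
Since $\beta(t)\to-g/\omega^2$, there is $T=T(\omega)$ with $\omega|\beta(T)|\ge g/(2\omega)$. In the region $x_3>l$, the plane wave
\begin{gather*}
\varrho=\cos(\xi\cdot x),\qquad u=\dot\beta e\cos(\xi\cdot x),\\
N=-\omega\beta e\sin(\xi\cdot x),\qquad q=-g\xi_3|\xi|^{-2}\sin(\xi\cdot x)
\end{gather*}
solves the linearized equations.

Multiply this wave by $an^{-1/2}\chi(x_3/n)$, where $0\ne\chi\in C_0^\infty(1,2)$ and $n>l$. Restore the two divergence conditions by horizontal corrections of size $O(1/n)$, and call the result $U^{\rm a}$. Fix $a>0$ so that $\|\varrho^{\rm a}(0)\|_k\le\delta$ for all $\omega$ and $n$. Then fix $\omega$ so small that $\|N^{\rm a}(T)\|_0\ge2$ for all large $n$.

On $[0,T]$, the functions $U^{\rm a}$ and $U_t^{\rm a}$ are bounded in each $H^j$ and are $O(n^{-1/2})$ in each $W^{j,\infty}$. Hence $U^{\rm a}$ solves \eqref{pert} up to a residual of size $O(n^{-1/2})$ in $H^3$.

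Let $U$ be the solution with data $U^{\rm a}(0)=(\varrho^{\rm a}(0),0,0)$, and put $U^{\rm d}=U-U^{\rm a}$. Then $U^{\rm d}$ solves a system whose left-hand sides are those of \eqref{pert}, with the same coefficients $\rho,u,M$. Its right-hand sides contain no derivatives of $U^{\rm d}$. While $\|U^{\rm d}\|_3\le1$, they are $O(\|U^{\rm d}\|_3+n^{-1/2})$ in $H^3$. The computation of Section \ref{sec:local} gives
\[
\frac d{dt}E_3(U^{\rm d})\le C\big(E_3(U^{\rm d})+n^{-1}\big),
\]
with the weight $\rho$ of $U$ and with $C$ independent of $n$. For large $n$ it follows that $T<T^{\max}$ and $\|U^{\rm d}(T)\|_3\le1$. Thus $\|N(T)\|_0\ge1$, which is part (1). \qed

\subsection{An integrable perturbation that cannot stay small}

Let $\chi\in C^\infty(\T;[0,1])$ take both values $0$ and $1$. Let $\varphi\in C^\infty(\R)$ be nonnegative, with $\varphi(s)=0$ for $s\le l$ and $\varphi(s)=s^{-5/4}$ for $s\ge l+1$. Define
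\[
\varrho^\star(y)=\chi(y_h-y_3\bar M_h/m)\,\varphi(y_3).
\]
This function belongs to every $W^{k,1}$. Suppose that the solution with data $(\delta\varrho^\star,0,0)$ satisfies $\|U\|_3\le\varepsilon$ on $[0,T^{\max})$. Then it is global. Its flow $\zeta=y+\eta$, with $\eta(0)=0$, satisfies
\[
\varrho\circ\zeta=\br(y_3)-\br(y_3+\eta_3)+\delta\varrho^\star,\qquad N\circ\zeta=D\eta .
\]

Choose $\varepsilon$ small, independently of $\delta$. Since $\br'(x_3^0)>0$ and $\varrho^\star=0$ on $\{y_3=x_3^0\}$, the first identity and continuity in time give $|\eta_3|\le1$ on that plane. The second identity gives $|D\eta_3|\le|m|/2$. Therefore
\begin{equation}\label{height}
|\eta_3(t,y)|\le C+|y_3|/2\qquad\text{for all }t,y .
\end{equation}

Put $\Phi=g\int_0^{\eta_3}(\br(y_3+s)-\br(y_3))\,ds$. The energy identity is
\[
\frac d{dt}\Big(\frac12\int_\Omega(\rho|u|^2+|N|^2)\,dx-\int_\Omega\Phi\,dy\Big)+\mu\|\nabla u\|_0^2=-g\delta\int_\Omega\varrho^\star\partial_t\eta_3\,dy .
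\]
By \eqref{height}, $\Phi$ is bounded and has bounded support, uniformly in $t$. Integrate in time and split the last integral at $y_3=H$. Use \eqref{height} below that height, and $\|\eta_t\|_0\le\varepsilon$ above it. This gives
\[
\mu\int_0^T\|\nabla u\|_0^2\,dt\le C_{H,\delta}+g\delta\varepsilon T\|\varrho^\star\|_{L^2(\{y_3>H\})}.
\]
As $H$ is arbitrary, the left-hand side is $o(T)$. So there are times $t_n$ with $\int_{t_n}^{t_n+1}\|\nabla u\|_0^2\,dt\to0$.

The functions $U(t_n+\cdot)$ are bounded in $H^3$ and uniformly Lipschitz in time with values in $L^2$. A subsequence converges in $C([0,1],C^1_{\rm loc})$ to a solution of \eqref{pert} with zero velocity. This limit is a steady state $(\varrho^\infty,0,N^\infty)\in H^3$. With $B=\bar M+N^\infty$, its pressure satisfies $\nabla q=B\cdot\nabla B-g\varrho^\infty e_3$. Thus $p=q-|B|^2/2$ obeys
\begin{equation}\label{static}
\nabla p\in H^2,\qquad B\cdot\nabla p=-g\varrho^\infty B_3 .
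\end{equation}

Take two lines parallel to $\bar M$ on which the factor $\chi$ equals $0$ and $1$, respectively. Their images under $\zeta(t_n)$ are magnetic field lines, and are graphs over the $x_3$-axis with uniformly bounded slopes. Along a subsequence they converge to field lines $\gamma_0(z),\gamma_1(z)$ of $B$, parametrized by the height $z$. By \eqref{height}, a particle at a large height $z$ started at a height between $z/2$ and $3z$. Hence, for large $z$,
\[
\varrho^\infty(\gamma_0(z))=0,\qquad \varrho^\infty(\gamma_1(z))\ge\delta(3z)^{-5/4}.
\]

Let $P(z)=p(\gamma_1(z))-p(\gamma_0(z))$. Since $|P(z)|\ls\|\nabla_hp(\cdot,z)\|_{H^1(\T)}$, we have $P\in L^2(\R)$. On the other hand, \eqref{static} gives $P'(z)\le-g\delta(3z)^{-5/4}$ for large $z$. So $P$ eventually decreases to $0$, and $P(z)\ge c\delta z^{-1/4}$. This contradicts $P\in L^2$ and proves part (2). \qed

\end{document}
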